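\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\uc}{\underline{c}}

\title{Total variation estimates for McKean-Vlasov and Boltzmann type jump equations
(a proof without Malliavin calculus)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}
We consider jump equations in which both the coefficients and the Poisson intensity depend
on the law of the solution. Using Malliavin calculus, Qin \cite{Q} proved that the solution
has a regular density and that the Euler scheme, with or without truncation of the jumps,
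converges in total variation at order $1-\varepsilon$. We give a short proof that works
directly with the transition kernels of the scheme. A single non-degenerate jump makes the
law regular, and an Euler step of length $\gamma$ preserves regularity outside an event of
probability $O(\gamma^2)$. These two facts and the Wasserstein error bound give the result,
on a larger range of times than in \cite{Q}. The error bounds for the associated particle
system follow.

\medskip
\noindent\textbf{Key words:}
Jump equation, Euler scheme, Total variation distance, Splitting method, Regularity of the
density, Particle system

\tableofcontents

\section{Introduction}

This paper is about the following jump equation in $\R^d$, for $t\in[0,T]$:
\begin{equation}\label{sde}
X_t=X_0+\int_0^t b(r,X_r,\rho_r)dr
+\int_0^t\int_{\R^d\times\R^d}c(r,v,z,X_{r-},\rho_r)\,\cN(dv,dz,dr).
\end{equation}
Here $\rho_r$ denotes the law of $X_r$, and the Poisson measure $\cN$ has intensity
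$\rho_r(dv)\mu(dz)dr$. The unknown law enters twice: in the coefficients, as in a
McKean-Vlasov equation, and in the intensity, as in Tanaka's representation of the Boltzmann
equation for Maxwell molecules \cite{T}. Alfonsi and Bally \cite{AB} constructed the
solution. They also showed that the Euler scheme $X^{\cP}_t$ on a partition $\cP$ of mesh
$|\cP|$ converges at order $|\cP|$ in the Wasserstein distance $W_1$.

Qin \cite{Q} obtained convergence in total variation, for smooth coefficients and under an
ellipticity condition whose strength is measured by a number $\theta\in(0,\infty]$ (see
Section 2.2). The main theorem of \cite{Q} states that $\rho_t$ has an $l$ times
differentiable density when $t>8d(l+d)/\theta$, and that
\begin{equation}\label{qin}
d_{TV}(X^{\cP}_t,X_t)\le C|\cP|^{1-\varepsilon}
\qquad\text{when }\ t>\frac{8d}{\theta}\Big(\frac8\varepsilon+1\Big).
\end{equation}
It comes with a similar bound for a truncated scheme and with estimates for a particle
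system. The proof sets up a Malliavin calculus on the jump amplitudes, in the line of
\cite{BGJ}. It bounds Malliavin-Sobolev norms of all orders and proves that the covariance
matrix of $X_t$ is non-degenerate. This last argument does not apply to the scheme, whose
tangent flow may be singular, so the Malliavin derivatives of the scheme and of the solution
must also be compared. The later paper \cite{BQ}, on invariant measures, meets the same
obstacle and uses the same tools. We know of no other proof of (\ref{qin}).

We prove the same conclusions, under the same hypotheses, without these tools. The density
is of class $C^l_b$ when $t>(l+d)/\theta$, and the estimate in (\ref{qin}) holds when
$t>(\frac1\varepsilon-1)/\theta$ (\textbf{Theorem \ref{th1}}). The same argument covers the
truncated scheme (\textbf{Theorem \ref{th2}}), and the particle estimates are consequences
(\textbf{Theorems \ref{th3}} and \textbf{\ref{th4}}). One side statement of \cite{Q}, that
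the truncated scheme itself always has a smooth density, is not recovered. It is false as
stated (see Section 2.6).

\medskip
The strategy is the following. Once the laws in the coefficients are frozen, the Euler scheme
is a Markov chain. We prove two facts about one of its steps, of length $\gamma$.
\begin{itemize}
\item \emph{Regularity is preserved.} The step is a random map, and its Jacobian matrix is
the identity plus one term for the drift and one for each jump. For small $\gamma$, no single
term can make this matrix singular. Two terms have to act together, and this has probability
$O(\gamma^2)$. Outside that event, the step multiplies the $W^{k,1}$ norm of a density by at
most $1+C\gamma$ on average.
\item \emph{Regularity is created.} Given its starting point, the step is a constant plus a
Poisson sum of jumps. If one of these jumps has a regular density, then so does the sum, by
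convolution.
\end{itemize}
The discarded events have total probability $O(|\cP|)$, which is below the error we aim for.
So the law of the scheme is a regular measure plus a measure of small mass, and mollifying it
changes it very little. The same holds for $\rho_t$, by letting $|\cP|\to0$. After
mollification, the total variation distance is controlled by $W_1$.

The closest earlier work to this argument is that of Fournier \cite{F}. He proved smoothness
of the law of a one-dimensional jump process by selecting one regularizing jump and then
propagating a $W^{k,1}$ norm through the Fokker-Planck equation. We take from him this plan,
the norm (\ref{norm}), and the selection of the jump by thinning. What we add is to run the
argument on the Euler chain, thanks to the $O(\gamma^2)$ bound above, and to obtain the
regular jumps from ellipticity in any dimension. Extracting a regular part from a kernel is
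Nummelin's splitting \cite{N}, which was used for approximation schemes in \cite{BR}.
Passing from $W_1$ to total variation by mollification is also a known method
\cite{BCP,BKZ}, and so is deducing regularity from a rate of approximation by regular
measures \cite{BC}. The Wasserstein estimates of Section 2.7 are those of \cite{AB,Q}, and we
include their proofs.

Section 2 contains the hypotheses, the statements and the Wasserstein estimates. In Section 3
we state the two facts above as \textbf{Lemmas \ref{propagate}} and \textbf{\ref{create}},
and deduce the theorems. The two lemmas are proved in Section 4.

\section{Main results}

\subsection{Basic notations and the main equation}

For a matrix $A$, we write $\|A\|$ for the operator norm and $|A|$ for the Hilbert-Schmidt
norm. The Jacobian matrix of a map $F$ is $\nabla F=(\partial_jF_i)_{i,j}$, and
$B_M=\{z:|z|\le M\}$. The space $C_b^l$ consists of the functions whose derivatives of order
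$0,\dots,l$ are continuous and bounded. For a function $K$ and $\delta>0$ we put
$K_\delta=\delta^{-d}K(\cdot/\delta)$. For a finite signed measure $m$ on $\R^d$ and an
integer $k\ge0$, let
\begin{equation}\label{norm}
\|m\|_k=\sup\Big\{\Big|\int\partial^\alpha f\,dm\Big|:\
|\alpha|\le k,\ f\in C_b^\infty,\ \|f\|_\infty\le1\Big\}\in[0,\infty].
\end{equation}
Thus $\|m\|_0$ is the total variation norm and $d_{TV}(\rho,\rho')=\|\rho-\rho'\|_0$.
Distances between random variables are distances between their laws. If $m$ has a density
$p\in W^{k,1}$, then $\|m\|_k\le\|p\|_{W^{k,1}}$. The triangle inequality for $\|\cdot\|_k$
extends to integrals of measures. In particular, convolution with a probability measure does
not increase $\|\cdot\|_k$.

In (\ref{sde}), $X_0$ has law $\rho_0$ and is independent of $\cN$, and the last argument of
$b$ and $c$ ranges over the probability measures with a finite first moment. As in \cite{Q},
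we take the existence of a solution from \cite{AB}. Our proofs apply to any solution with
$\sup_{t\le T}\E|X_t|<\infty$. We use the elementary properties of Poisson measures (marking,
thinning, Campbell's formula) without further reference; see \cite{K}.

Throughout, $t_0\in(0,T]$ is fixed. Constants $C$ may depend on the data of the equation, on
$T$ and $t_0$, on the exponents $k,l,s,\varepsilon$, and on the choice of a convolution
kernel. They never depend on $t$, $\cP$, or the parameters $M,N,\delta,u,\gamma$ introduced
below.

\subsection{Hypotheses}

Let $\cI$ be the set of non-negative functions of $z$ that belong to $L^p(\mu)$ for all
$1\le p<\infty$. We call a function of $(r,v,z,x,\rho)$ \emph{dominated} if its norm is at
most $\kappa(z)$ for some $\kappa\in\cI$. The following hypotheses are in force in the whole
paper.

\medskip\noindent
\textbf{Hypothesis 2.1 (Regularity)} The law $\rho_0$ has moments of all orders. The drift
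$b$ is smooth in $x$, and each of its $x$-derivatives of order at least one is uniformly
bounded. The coefficient $c$ is smooth in $(z,x)$, and $c$ and each of its derivatives in
$(z,x)$ are dominated. For some $L_b>0$ and $L_c\in\cI$,
\begin{align*}
|b(r,x,\rho)-b(r',x,\rho')|&\le L_b\,\big(|r-r'|+W_1(\rho,\rho')\big),\\
|c(r,v,z,x,\rho)-c(r',v',z,x,\rho')|&\le L_c(z)\big(|r-r'|+|v-v'|+W_1(\rho,\rho')\big).
\end{align*}

\noindent
\textbf{Hypothesis 2.2} The matrix $I+\nabla_xc$ is invertible, and
$\nabla_xc\,(I+\nabla_xc)^{-1}$ is dominated.

\medskip\noindent
\textbf{Hypothesis 2.3 (Ellipticity)} There is a measurable function $\uc\ge0$ such that, for
all values of the arguments and all $\zeta\in\R^d$,
\[
\sum_{j=1}^d\langle\partial_{z_j}c(r,v,z,x,\rho),\zeta\rangle^2\ge\uc(z)|\zeta|^2 .
\]

\noindent
\textbf{Hypothesis 2.4} $a)$ Let $\nu$ be the restriction of $\mu$ to
$\bigcup_{n\ge1}\{n-\frac34\le|z|\le n-\frac14\}$. Then
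\[
\theta:=\liminf_{u\to\infty}\frac{\nu\{\uc\ge1/u\}}{\ln u}\in(0,\infty].
\]
$b)$ We have $\mu(dz)=h(z)dz$, where $h$ is smooth and positive, and each derivative of
$\ln h$ of order at least one is bounded.

\begin{remark}
These are the hypotheses of \cite{Q}, except that we do not need $\nabla_zc$ and $\nabla_xc$
to be Lipschitz continuous in $(r,v,\rho)$.
\end{remark}

We fix $\bar c\in\cI$ with $|c|\le\bar c$ and $\uc\le\bar c^{\,2}$. Any element of $\cI$ that
bounds $c$ and its first derivatives in $z$ will do, in particular the function $\bar c$ of
\cite{Q}.

\subsection{The Euler scheme}

Let $\cP=\{0=r_0<r_1<\dots<r_{\bar n}=T\}$ have steps $\gamma_n=r_{n+1}-r_n$ and mesh
$|\cP|=\max_n\gamma_n\le1$. Put $\tau(r)=r_n$ for $r\in[r_n,r_{n+1})$. The Euler scheme is
\[
X^{\cP}_t=X_0+\int_0^tb(\tau(r),X^{\cP}_{\tau(r)},\rho^{\cP}_{\tau(r)})dr
+\int_0^t\int_{\R^d\times\R^d}
c(\tau(r),v,z,X^{\cP}_{\tau(r)},\rho^{\cP}_{\tau(r)})\,\cN^{\cP}(dv,dz,dr).
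\]
Here $\rho^{\cP}_t$ denotes the law of $X_t^{\cP}$, and $\cN^{\cP}$ is a Poisson measure with
intensity $\rho^{\cP}_{\tau(r)}(dv)\mu(dz)dr$, independent of $X_0$. Almost surely no jump
occurs at a grid point, so left limits are not needed there.

By It\^o's formula, the law of $X_t$ satisfies, for every $f\in C_b^1$,
\begin{align}
\int f\,d\rho_t=\int f\,d\rho_0
&+\int_0^t\!\!\int\langle b(r,x,\rho_r),\nabla f(x)\rangle\rho_r(dx)dr\nonumber\\
&+\int_0^t\!\!\iiint\big(f(x+c(r,v,z,x,\rho_r))-f(x)\big)\mu(dz)\rho_r(dv)\rho_r(dx)dr.
\label{weak}
\end{align}

\begin{theorem}\label{th1}
a) For every $t\in(0,T]$, the law $\rho_t$ has a density $p_t$, so that $(p_t)$ is a function
solution of (\ref{weak}). The family $(p_t)_{t\in[t_0,T]}$ is bounded in $W^{k,1}$ if
$\theta t_0>k$, and in $C_b^l$ if $\theta t_0>l+d$.

b) Let $\varepsilon\in(0,1)$ and $\theta t_0>\frac1\varepsilon-1$. Then, for all
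$t\in[t_0,T]$ and all $\cP$,
\[
d_{TV}(X^{\cP}_t,X_t)\le C|\cP|^{1-\varepsilon}.
\]
\end{theorem}

\begin{remark}
To recover the statements of \cite{Q} when $\theta<\infty$, here and in the next three
theorems, take for $t_0$ the time threshold given there. The constant is then uniform over
the whole range of times considered in \cite{Q}. When $\theta=\infty$, every $t_0>0$ is
allowed, and the dependence of $C$ on $t_0$ cannot be removed (see Section 2.6). For
$\varepsilon\ge1$ the estimates of \cite{Q} are trivial, since $d_{TV}\le2$.
\end{remark}

\subsection{The truncated Euler scheme}

For an integer $M\ge1$, put
\[
a^M_T=\Big(T\int_{|z|>M}\uc\,d\mu\Big)^{1/2},\qquad
\varepsilon_M=\int_{|z|>M}\bar c^{\,2}d\mu+\Big(\int_{|z|>M}\bar c\,d\mu\Big)^2,\qquad
\eta=|\cP|+\sqrt{\varepsilon_M}.
\]
The truncated scheme keeps only the jumps with $z\in B_M$ and has a perturbed starting point:
\begin{align}
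X^{\cP,M}_t=X_0+a_T^M\Delta
&+\int_0^tb(\tau(r),X^{\cP,M}_{\tau(r)},\rho^{\cP,M}_{\tau(r)})dr\nonumber\\
&+\int_0^t\int_{\R^d\times B_M}
c(\tau(r),v,z,X^{\cP,M}_{\tau(r)},\rho^{\cP,M}_{\tau(r)})\,\cN^{\cP,M}(dv,dz,dr).
\label{trunc}
\end{align}
Here $\rho^{\cP,M}_t$ denotes the law of $X^{\cP,M}_t$, the Poisson measure has intensity
$\rho^{\cP,M}_{\tau(r)}(dv)\mu(dz)dr$, and $\Delta$ is a standard Gaussian vector. The three
sources of randomness are independent. We also allow $M=\infty$, with $B_\infty=\R^d$ and
$a_T^\infty=\varepsilon_\infty=0$. Then $X^{\cP,\infty}=X^{\cP}$, so the next statement
contains \textbf{Theorem \ref{th1}} $b)$.

\begin{theorem}\label{th2}
Let $\varepsilon\in(0,1)$ and $\theta t_0>\frac1\varepsilon-1$. Then, for all $t\in[t_0,T]$,
all $\cP$ and all $M\le\infty$,
\[
d_{TV}(X^{\cP,M}_t,X_t)\le C\big(|\cP|+\sqrt{\varepsilon_M}\big)^{1-\varepsilon}.
\]
\end{theorem}

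\subsection{The particle system}

The particles $X^{\cP,M,i}$, $1\le i\le N$, start from independent copies of
$X_0+a^M_T\Delta$. On $[r_n,r_{n+1}]$ each of them follows (\ref{trunc}), with
$\rho^{\cP,M}_{r_n}$ replaced by the empirical measure
$\widehat\rho_n=\frac1N\sum_i\delta_{X^{\cP,M,i}_{r_n}}$ both in the coefficients and in the
intensity. Given the past up to $r_n$, the $N$ Poisson measures used on this interval are
independent. Let
\[
V_N=N^{-1/2}\ \ (d=1),\qquad V_N=N^{-1/2}\ln(1+N)\ \ (d=2),\qquad V_N=N^{-1/d}\ \ (d\ge3).
\]
With $\varphi$ the standard Gaussian density, we consider the Gaussian kernel
$K^{(1)}=\varphi$ and the Romberg kernel $K^{(2)}=2\varphi_{1/\sqrt2}-\varphi$.

\begin{theorem}\label{th3}
Let $j\in\{1,2\}$ and $\theta t_0>d+2j$. For all $t\in[t_0,T]$, $x\in\R^d$ and $\delta>0$,
\[
\Big|p_t(x)-\frac1N\sum_{i=1}^N\E K^{(j)}_\delta(X_t^{\cP,M,i}-x)\Big|
\le C\Big(\delta^{2j}+\frac{\eta+V_N}{\delta^{d+1}}\Big).
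\]
If $\delta=\eta^{1/(d+2j+1)}$ and $V_N\le\eta$, the error is $O(\eta^{2/(d+3)})$ for $j=1$
and $O(\eta^{4/(d+5)})$ for $j=2$.
\end{theorem}

\begin{theorem}\label{th4}
Let $j\in\{1,2\}$, $\varepsilon\in(0,1)$ and $\theta t_0>\max(2j,\frac1\varepsilon-1)$. For
all $t\in[t_0,T]$, $\delta>0$ and bounded measurable $f$,
\[
\Big|\int fp_t\,dx-\frac1N\sum_{i=1}^N\E\,(f*K^{(j)}_\delta)(X_t^{\cP,M,i})\Big|
\le C\|f\|_\infty\Big(\eta^{1-\varepsilon}+\delta^{2j}+\frac{V_N}{\delta}\Big).
\]
\end{theorem}

\begin{remark}
Since $f*\varphi_\delta(x)=\E f(x+\delta\widetilde\Delta)$ for a standard Gaussian vector
$\widetilde\Delta$, these are the estimators of \cite[Theorem 2.4]{Q}. That theorem assumes
$\varepsilon_M\le1$, so that $\eta_0:=|\cP|+\varepsilon_M\le\min(\eta,2)$. Its parameters can
be written as $\delta=\eta_0^{\,a}$ and $V_N\le\delta^{d+1}\eta_0^{1-\varepsilon}$, with
$a=\frac{1-\varepsilon}{2-\varepsilon}$ for $j=1$ and
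$a=\frac{(1-\varepsilon)(2+\varepsilon)}{4(2-\varepsilon)}$ for $j=2$. In both cases
$2ja\ge1-\varepsilon$, so our bound is at most $C\|f\|_\infty\eta^{1-\varepsilon}$, as
stated there.
\end{remark}

\subsection{An example}

Take $d=T=1$, $h=1$, $X_0=1$, $b=-x$ and $c=(1+z^2)^{-2}$. All the hypotheses hold with
$\uc=(c')^2$. This function decays polynomially, so $\theta=\infty$. The example explains the
two places where our statements differ from a literal reading of \cite{Q}.

\medskip
\textbf{i) The truncated scheme need not have a density.} For $\cP=\{0,1\}$, the drift term
in (\ref{trunc}) cancels $X_0+a_T^M\Delta$ at time $1$. Hence $X_1^{\cP,M}=0$ when there is
no jump, which has probability $e^{-2M}$. So Theorem 2.2 $a)$ of \cite{Q} fails for this
partition. It is not used in the other results of \cite{Q}.

\medskip
\textbf{ii) The constants cannot be uniform as $t\to0$.} Let $L_t$ be the sum of the jumps up
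to time $t$. An atom with $|z|\le t^{-1/2}$ occurs before $t$ with probability at most
$2\sqrt t$, and the other atoms contribute $O(t^{5/2})$ in mean. So $L_t/t^2\to0$ in
probability. For $t\le r_1$ we have $X_t^{\cP}=1-t+L_t$, whereas $X_t\ge e^{-t}$. Therefore
$d_{TV}(X_t^{\cP},X_t)\to2$ as $t\to0$, for every fixed $\cP$. The same limit holds for
finite $M$, because $X_t\to1$ while $X_t^{\cP,M}\to1+a_T^M\Delta$.

\subsection{Preliminaries: coupling}

Adding $t$ to the partition changes none of the schemes on $[0,t]$ and does not increase the
mesh. So we may always assume that $t$ is a grid point.

We have $|b(r,x,\rho)|\le C(1+|x|+\int|y|\rho(dy))$ and
$a_T^M\le\sqrt{T\varepsilon_M}\le C$. The total size of the jumps is at most a Poisson sum of
values of $\bar c$, which has all moments. Gronwall's lemma then gives
\begin{equation}\label{moments}
\E|X^{\cP,M}_t|^3\le C,\qquad \E|X_t-X_r|\le C|t-r|.
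\end{equation}
We use twice the fact that a measurable family of pairs of laws on $\R^d$ admits a measurable
family of $W_1$-optimal couplings \cite[Corollary 5.22]{V}.

\begin{lemma}\label{W1}
For all $t\le T$ and $M\le\infty$, we have $W_1(\rho_t^{\cP,M},\rho_t)\le C\eta$.
\end{lemma}

\begin{proof}
Let $\rho_r(dv)\pi_r(v,dv')$ be an optimal coupling of $\rho_r$ and $\rho^{\cP,M}_{\tau(r)}$.
Give each atom $(v,z,r)$ of $\cN$, independently, a mark $v'$ of law $\pi_r(v,\cdot)$. The
points $(v',z,r)$ form a Poisson measure with intensity
$\rho^{\cP,M}_{\tau(r)}(dv')\mu(dz)dr$. Use it to drive (\ref{trunc}), with the same $X_0$,
and put $e(t)=\sup_{r\le t}\E|X_r-X_r^{\cP,M}|$. By (\ref{moments}),
\[
\iint|v-v'|\rho_r(dv)\pi_r(v,dv')=W_1(\rho_r,\rho^{\cP,M}_{\tau(r)})
\le\E|X_r-X^{\cP,M}_{\tau(r)}|\le e(r)+C|\cP|.
\]
Subtracting (\ref{trunc}) from (\ref{sde}) and using \textbf{Hypothesis 2.1}, we get
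\[
e(t)\le a_T^M\E|\Delta|+T\int_{|z|>M}\bar c\,d\mu+C\int_0^t\big(e(r)+|\cP|\big)dr .
\]
The first two terms are at most $C\sqrt{\varepsilon_M}$, and Gronwall's lemma applies.
\end{proof}

The next lemma is needed only for \textbf{Theorems \ref{th3}} and \textbf{\ref{th4}}. It
relies on \cite[Theorem 1]{FG}, with $p=1$ and $q=3$: if $Y^1,\dots,Y^N$ are independent with
law $\rho$, then
\begin{equation}\label{FG}
\E\,W_1\Big(\frac1N\sum_{i=1}^N\delta_{Y^i},\rho\Big)
\le C_d\Big(\int|y|^3\rho(dy)\Big)^{1/3}V_N.
\end{equation}

\begin{lemma}\label{chaos}
For all $t\le T$ and $i\le N$, we have $W_1(X_t^{\cP,M,i},X_t^{\cP,M})\le CV_N$.
\end{lemma}

\begin{proof}
We build auxiliary particles $Y^i$, with $Y_0^i=X_0^{\cP,M,i}$. Given the past up to $r_n$,
let $\pi$ be an optimal coupling of $\widehat\rho_n$ and $\rho^{\cP,M}_{r_n}$, and take $N$
independent Poisson measures on $[r_n,r_{n+1}]$ with intensity $\pi(dv,dv')\mu(dz)dr$. With
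the $i$-th of them, move $X^{\cP,M,i}$ using $v$ and $\widehat\rho_n$, and move $Y^i$ using
$v'$ and $\rho^{\cP,M}_{r_n}$. The second marginal of $\pi$ is deterministic, so the $Y^i$
are independent copies of $X^{\cP,M}$.

By symmetry, $e_n=\E|X^{\cP,M,i}_{r_n}-Y^i_{r_n}|$ does not depend on $i$. By (\ref{moments})
and (\ref{FG}), we have $\E W_1(\widehat\rho_n,\rho^{\cP,M}_{r_n})\le e_n+CV_N$. Hence
\textbf{Hypothesis 2.1} gives $e_{n+1}\le e_n+C\gamma_n(e_n+V_N)$. Since $e_0=0$, we obtain
$e_n\le CV_N$.
\end{proof}

\section{Regularization by splitting}

\subsection{Abstract splitting framework}

All transition kernels below are non-negative kernels on $\R^d$. We write
$mQ=\int m(dx)Q(x,\cdot)$, and $Q'\le Q$ means that $Q-Q'$ is non-negative.

\begin{lemma}\label{split}
Let $m_0$ be a probability measure and $m_{n+1}=m_nQ_n$ for $0\le n<n_*$, where the $Q_n$ are
Markov kernels. Let $\gamma_0,\dots,\gamma_{n_*-1}>0$ have sum $t$. Suppose that there are
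constants $A,B,\lambda\ge0$ and kernels $Q_n'\le Q_n$ and $Q_n''\le Q_n$ such that, for every
$x$ and every finite measure $m$,
\begin{align*}
Q_n'(x,\R^d)&\ge1-A\gamma_n^2, & \|mQ_n'\|_k&\le(1+A\gamma_n)\|m\|_k,\\
Q_n''(x,\R^d)&\ge1-e^{-\lambda\gamma_n}, & \|Q_n''(x,\cdot)\|_k&\le B\gamma_n .
\end{align*}
Then there is a measure $\sigma$ with
\[
\|\sigma\|_k\le Bte^{At},\qquad \|m_{n_*}-\sigma\|_0\le e^{-\lambda t}+At\max_n\gamma_n .
\]
\end{lemma}

\begin{proof}
We follow a part $\omega_n$ of $m_n$ that has not yet been regularized and a part $\sigma_n$
that has. Put $\omega_0=m_0$, $\sigma_0=0$ and
\[
\omega_{n+1}=\omega_n(Q_n-Q_n''),\qquad \sigma_{n+1}=\sigma_nQ_n'+\omega_nQ_n''.
\]
These measures are non-negative, and $\omega_{n+1}+\sigma_{n+1}=\omega_nQ_n+\sigma_nQ_n'$. By
induction, $\omega_n+\sigma_n\le m_n$, and the mass of $\omega_n+\sigma_n$ drops by at most
$A\gamma_n^2$ at step $n$. Moreover,
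\[
\|\omega_{n+1}\|_0\le e^{-\lambda\gamma_n}\|\omega_n\|_0,\qquad
\|\sigma_{n+1}\|_k\le(1+A\gamma_n)\|\sigma_n\|_k+B\gamma_n .
\]
So $\sigma=\sigma_{n_*}$ has the required properties.
\end{proof}

We also need two standard facts on mollification.

\begin{lemma}\label{mollify}
Let $k\ge1$, and let $K$ be a Schwartz function of integral $1$ whose moments of order
$1,\dots,k-1$ vanish. For all $\delta>0$, all finite signed measures $m$ and all probability
measures $\rho,\rho'$ with a finite first moment,
\[
\|m-m*K_\delta\|_0\le C\delta^k\|m\|_k,\qquad
\|(\rho-\rho')*K_\delta\|_0\le C\delta^{-1}W_1(\rho,\rho').
\]
\end{lemma}

\begin{proof}
Let $f\in C_b^\infty$ with $\|f\|_\infty\le1$, and put
$f^\delta(x)=\int f(x+\delta y)K(y)dy$. Then $\int f\,d(m*K_\delta)=\int f^\delta dm$.
Taylor's formula gives
\[
f^\delta(x)-f(x)=\delta^k\sum_{|\alpha|=k}\frac{k}{\alpha!}\int_0^1(1-a)^{k-1}
\int y^\alpha K(y)\,\partial^\alpha f(x+a\delta y)\,dy\,da .
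\]
Integrating against $m(dx)$ proves the first bound. The second follows from
$\|\nabla f^\delta\|_\infty\le\delta^{-1}\|\nabla K\|_{L^1}$.
\end{proof}

\subsection{Splitting for the Euler scheme}

Fix a time $r$, a law $\rho$, a step $\gamma\in(0,1]$ and $M\le\infty$. Let
$(v_i,z_i)_{i\ge1}$ be the atoms, finitely or infinitely many, of a Poisson measure on
$\R^d\times B_M$ with intensity $\gamma\rho(dv)\mu(dz)$. Define
\begin{equation}\label{Phi}
\Phi(x)=x+\gamma b(r,x,\rho)+\sum_{i\ge1}c(r,v_i,z_i,x,\rho),\qquad
Q(x,\cdot)=\Prob(\Phi(x)\in\cdot\,).
\end{equation}
For each $\kappa\in\cI$, the sum $\sum_i\kappa(z_i)$ is almost surely finite. So, almost
surely, $\Phi$ is smooth and each of its derivatives of order at least one is bounded.

Let $Q_n$ be the kernel (\ref{Phi}) for $(r,\rho,\gamma)=(r_n,\rho^{\cP,M}_{r_n},\gamma_n)$.
Then (\ref{trunc}) says that $\rho^{\cP,M}_{r_{n+1}}=\rho^{\cP,M}_{r_n}Q_n$. In the next two
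lemmas $k\ge1$, and the constants do not depend on $(r,\rho,\gamma,M)$. For this reason the
nonlinearity of the equation plays no further role.

\begin{lemma}\label{propagate}
There is a kernel $Q'\le Q$ such that, for every $x$ and every finite measure $m$,
\[
Q'(x,\R^d)\ge1-C\gamma^2,\qquad \|mQ'\|_k\le(1+C\gamma)\|m\|_k .
\]
\end{lemma}

\begin{lemma}\label{create}
Let $u\ge1$ and $\lambda=\nu(B_M\cap\{\uc\ge1/u\})$. There is a kernel $Q''\le Q$ such that,
for every $x$,
\[
Q''(x,\R^d)\ge1-e^{-\lambda\gamma},\qquad \|Q''(x,\cdot)\|_k\le Cu^k\gamma .
\]
\end{lemma}

Both are proved in Section 4. We now fix a Schwartz function $\phi$ whose Fourier transform
$\int e^{i\langle\xi,x\rangle}\phi(x)dx$ is real, even, equal to $1$ on $B_{1/2}$ and
supported in $B_1$. It has integral $1$ and all its other moments vanish, so
\textbf{Lemma \ref{mollify}} applies to it with every $k$.

\begin{proposition}\label{reg}
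Let $0<s<\theta t_0$. For all $t\in[t_0,T]$ and $\delta\in(0,1]$,
\begin{align}
\|\rho_t^{\cP,M}-\rho_t^{\cP,M}*\phi_\delta\|_0&\le C(\delta^s+|\cP|)
\qquad\text{if }\varepsilon_M\le\delta,\label{reg1}\\
\|\rho_t-\rho_t*\phi_\delta\|_0&\le C\delta^s.\label{reg2}
\end{align}
\end{proposition}

\begin{proof}
Choose $s'\in(s,\theta t_0)$ and an integer $k$ with $k(1-s/s')\ge s$. Put
$u=\delta^{-s/s'}$, so that
\[
1\le u\le1/\delta,\qquad u^{-s'}=\delta^s,\qquad (u\delta)^k\le\delta^s.
\]
\textbf{Hypothesis 2.4} $a)$ gives $\nu\{\uc\ge1/u\}\ge(s'/t_0)\ln u-C$. Markov's inequality
gives $\nu(\{\uc\ge1/u\}\setminus B_M)\le u\varepsilon_M\le1$. So the number $\lambda$ of
\textbf{Lemma \ref{create}} satisfies
\[
e^{-\lambda t}\le e^{-\lambda t_0}\le Cu^{-s'}=C\delta^s .
\]
By \textbf{Lemmas \ref{split}}, \textbf{\ref{propagate}} and \textbf{\ref{create}}, there is
a measure $\sigma$ with
\[
\|\sigma\|_k\le Cu^k,\qquad \|\rho^{\cP,M}_t-\sigma\|_0\le C(\delta^s+|\cP|).
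\]
By \textbf{Lemma \ref{mollify}}, the left side of (\ref{reg1}) is at most
$C(u\delta)^k+(1+\|\phi\|_{L^1})\|\rho^{\cP,M}_t-\sigma\|_0$. This proves (\ref{reg1}).

Now take $M=\infty$, test (\ref{reg1}) against a fixed $f\in C_b^\infty$, and let
$|\cP|\to0$. The function $f-f*\phi_\delta$ is Lipschitz continuous, so
\textbf{Lemma \ref{W1}} gives (\ref{reg2}).
\end{proof}

\subsection{Proofs of Theorems 2.1--2.4}

\begin{proof}[Proof of Theorem \ref{th1} b) and Theorem \ref{th2}]
We may assume $\eta\le1$. Take $s=\frac1\varepsilon-1$ and $\delta=\eta^\varepsilon$, so that
$\varepsilon_M\le\eta\le\delta\le1$. By \textbf{Proposition \ref{reg}},
\textbf{Lemma \ref{mollify}} and \textbf{Lemma \ref{W1}},
\[
\|\rho_t^{\cP,M}-\rho_t\|_0
\le C(\delta^s+|\cP|)+\|(\rho_t^{\cP,M}-\rho_t)*\phi_\delta\|_0
\le C\Big(\delta^s+\eta+\frac\eta\delta\Big)\le C\eta^{1-\varepsilon}.\qedhere
\]
\end{proof}

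\begin{proof}[Proof of Theorem \ref{th1} a)]
Let $0<s<\theta t_0$, and consider the smooth functions $q_n=\rho_t*\phi_{2^{-n}}$, $n\ge0$.
By (\ref{reg2}), they converge to $\rho_t$ in total variation, and
$\|q_{n+1}-q_n\|_{L^1}\le C2^{-ns}$. So $\rho_t$ has the density
\[
p_t=q_0+\sum_{n\ge0}(q_{n+1}-q_n).
\]
Since $t_0$ is arbitrary, a density exists for every $t>0$, and (\ref{weak}) is an equation
for $(p_t)$.

The Fourier transform of $q_{n+1}-q_n$ is supported in $B_{2^{n+1}}$, so this function is
unchanged by convolution with $\phi_{2^{-n-2}}$. Putting the derivatives on this last kernel,
we get
\[
\|\partial^\alpha(q_{n+1}-q_n)\|_{L^1}\le C2^{n(|\alpha|-s)},\qquad
\|\partial^\alpha(q_{n+1}-q_n)\|_\infty\le C2^{n(|\alpha|+d-s)} .
\]
The corresponding norms of $q_0$ are bounded by those of $\phi$. Hence the series converges
in $W^{k,1}$ if $s>k$, and in $C_b^l$ if $s>l+d$, with bounds uniform in $t\in[t_0,T]$.
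\end{proof}

\begin{proof}[Proof of Theorems \ref{th3} and \ref{th4}]
Let $\bar\rho$ be the common law of the $X_t^{\cP,M,i}$, and let $K=K^{(j)}$. This kernel is
even, has integral $1$, and its moments of order $1,\dots,2j-1$ vanish. The two estimators
are $\bar\rho*K_\delta(x)$ and $\int f\,d(\bar\rho*K_\delta)$.

If $\theta t_0>d+2j$, then $p_t$ is bounded in $C_b^{2j}$, and Taylor's formula gives
$\|p_t-p_t*K_\delta\|_\infty\le C\delta^{2j}$. The Lipschitz constant of $K_\delta$ is
$C\delta^{-d-1}$, and $W_1(\rho_t,\bar\rho)\le C(\eta+V_N)$ by \textbf{Lemmas \ref{W1}} and
\textbf{\ref{chaos}}. This proves \textbf{Theorem \ref{th3}}.

For \textbf{Theorem \ref{th4}}, write
\[
\rho_t-\bar\rho*K_\delta=(\rho_t-\rho_t*K_\delta)+(\rho_t-\rho_t^{\cP,M})*K_\delta
+(\rho_t^{\cP,M}-\bar\rho)*K_\delta .
\]
In total variation, the first term is at most $C\delta^{2j}$ by \textbf{Lemma \ref{mollify}},
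because $p_t$ is bounded in $W^{2j,1}$. The second is at most $C\eta^{1-\varepsilon}$ by
\textbf{Theorem \ref{th2}}. The third is at most $CV_N/\delta$ by
\textbf{Lemmas \ref{mollify}} and \textbf{\ref{chaos}}.
\end{proof}

\section{Proofs}

It remains to prove \textbf{Lemmas \ref{propagate}} and \textbf{\ref{create}}. We fix
$k\ge1$ and omit the frozen arguments $(r,\rho)$. Choose $L>0$ that bounds $\|\nabla b\|$ and
the derivatives of $b$ of order $1,\dots,k+1$. Choose $\kappa\in\cI$ that bounds
$\|\nabla_xc\|$, $\|\nabla_zc\|$, $\|\nabla_xc\,(I+\nabla_xc)^{-1}\|$ and the derivatives of
$c$ in $(z,x)$ of order at most $k+1$.

Both proofs use the chain rule in the following form. Let $F:\R^d\to\R^d$ be smooth. On the
open set where $J=(\nabla F)^{-1}$ exists,
\begin{equation}\label{chain}
\partial_iJ=-J(\partial_i\nabla F)J,\qquad
(\partial_if)\circ F=\sum_{j=1}^dJ_{ji}\,\partial_j(f\circ F).
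\end{equation}
We apply it first in the variable $x$ and then in the variable $z$.

\subsection{Propagation of regularity}

\begin{proof}[Proof of Lemma \ref{propagate}]
If $L\gamma>\frac12$, we take $Q'=0$ and $C\ge4L^2$. So assume $L\gamma\le\frac12$.

\medskip
\textbf{Step 1: the Jacobian matrix is invertible with probability $1-O(\gamma^2)$.}
Write $\nabla\Phi=I+\sum_{i\ge0}A_i$, with $A_0=\gamma\nabla b$ and
$A_i=\nabla_xc(v_i,z_i,\cdot)$ for $i\ge1$. Put $\xi_0=2L\gamma$ and $\xi_i=\kappa(z_i)$ for
$i\ge1$. At every point $x$ and for every $i\ge0$,
\[
\|A_i\|\le\xi_i,\qquad \|(I+A_i)^{-1}\|=\|I-A_i(I+A_i)^{-1}\|\le1+\xi_i .
\]
Let
\[
S=\sum_{i\ge0}\xi_i,\qquad U=\sum_{i\ne j}\xi_i\xi_j,\qquad G=\{U\le1/9\}.
\]
The mean of $S$ is $\gamma(2L+\int_{B_M}\kappa\,d\mu)$, and its cumulant of order $p\ge2$ is
$\gamma\int_{B_M}\kappa^pd\mu$. Since $\gamma\le1$,
\begin{equation}\label{S}
\E S^p\le C_p\gamma\qquad\text{for every integer }p\ge1.
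\end{equation}
Also $\E\sum_{i\ge1}\xi_i^2=\operatorname{Var}S$, so
$\E U=\E S^2-\E\sum_{i\ge0}\xi_i^2\le(\E S)^2$. By Markov's inequality,
\[
\Prob(G^c)\le C\gamma^2 .
\]
Let $i_*$ be an index for which $\xi_i$ is maximal, and let $R=S-\xi_{i_*}$. Then
$U=\sum_i\xi_i(S-\xi_i)\ge SR$, so $R^2\le U$ and $\xi_{i_*}R\le U$. On $G$ this gives
\[
\Big\|(I+A_{i_*})^{-1}\sum_{i\ne i_*}A_i\Big\|\le(1+\xi_{i_*})R\le\frac13+\frac19<\frac12 .
\]
By the Neumann series, on $G$ the matrix $J=(\nabla\Phi)^{-1}$ exists at every $x$, and
$\|J\|\le2(1+S)$. We define
\[
Q'(x,\cdot)=\Prob(\{\Phi(x)\in\cdot\,\}\cap G).
\]
Then $Q'\le Q$ and $Q'(x,\R^d)\ge1-C\gamma^2$.

\medskip
\textbf{Step 2: the norm estimate.}
We work on $G$ and put $H=J-I=-J(\nabla\Phi-I)$. The derivatives of $\nabla\Phi-I$ of order
$0,\dots,k$ are bounded by $CS$. By the first identity in (\ref{chain}), those of $H$ are
bounded by $CS(1+S)^{2k}$.

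Let $f\in C_b^\infty$ with $\|f\|_\infty\le1$, let $g=f\circ\Phi$, and let $|\alpha|\le k$. By
the second identity in (\ref{chain}), $(\partial^\alpha f)\circ\Phi$ is obtained by applying
to $g$ a product of $|\alpha|$ operators of the form $\partial_i+\sum_jH_{ji}\partial_j$.
Expand this product, and move all derivatives to the left by the rule
$a\,\partial_jw=\partial_j(aw)-(\partial_ja)w$. We obtain
\[
(\partial^\alpha f)\circ\Phi=\partial^\alpha g+\sum_{|\beta|\le k}\partial^\beta(P_{\alpha\beta}\,g),
\]
where each $P_{\alpha\beta}$ is a universal polynomial, without constant term, in the entries
of $H$ and their derivatives of order at most $k$. So
$\|P_{\alpha\beta}\|_\infty\le CS(1+S)^p$ for an integer $p$ depending only on $k$. The
functions $g$ and $P_{\alpha\beta}\,g$ belong to $C_b^\infty$, and (\ref{norm}) yields
\[
\Big|\int(\partial^\alpha f)\circ\Phi\,dm\Big|\le\big(1+CS(1+S)^p\big)\|m\|_k .
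\]
Taking the expectation on $G$ and using (\ref{S}), we get $\|mQ'\|_k\le(1+C\gamma)\|m\|_k$.
\end{proof}

\subsection{Creation of regularity}

\begin{proof}[Proof of Lemma \ref{create}]
\textbf{Step 1: a cutoff that selects non-degenerate jumps.}
Fix $(v,x)$, put $F(z)=c(v,z,x)$, and let $J=(\nabla F)^{-1}$ where it exists. Take a smooth
$\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,d]$ and to $0$ on $[d+1,\infty)$. Take also a
smooth $\chi_M:\R^d\to[0,1]$ equal to $1$ on $B_{M-1/4}$ and to $0$ outside $B_M$, with
derivatives bounded uniformly in $M$. For $M=\infty$, let $\chi_M=1$. Define
\[
\psi_{v,x}(z)=\psi(z)=\chi\big(|J(z)|^2/u\big)\,\chi_M(z),
\]
with $\psi=0$ where $\nabla F$ is singular. This function vanishes in a neighbourhood of
every singular point, so it is smooth.

If $\uc(z)\ge1/u$, then \textbf{Hypothesis 2.3} shows that all singular values of
$\nabla F(z)$ are at least $u^{-1/2}$. In that case $|J(z)|^2\le d\cdot u$ and
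$\psi(z)=\chi_M(z)$. Since $\nu\le\mu$ and $\nu$ gives no mass to $B_M\setminus B_{M-1/4}$,
\begin{equation}\label{mass}
\int\psi\,d\mu\ge\lambda .
\end{equation}

\medskip
\textbf{Step 2: the selected jumps have a regular law.}
Let $g_{v,x}$ be the image of the measure $\psi(z)h(z)dz$ under $F$. We claim that
\begin{equation}\label{g}
\|g_{v,x}\|_k\le Cu^k .
\end{equation}
Put $\Theta(z)=\sqrt u\,\kappa(z)$. On the support of $\psi$ we have $|J|\le C\sqrt u$, and
therefore $1\le\|J\|\,\|\nabla F\|\le C\Theta$. So on this set a lower power of $\Theta$ is
bounded by a constant times any higher power. The first identity in (\ref{chain}), and the
bound $|\partial^\beta h|\le Ch$ from \textbf{Hypothesis 2.4} $b)$, give on this set
\[
|\partial^\beta J|\le C\sqrt u\,\Theta^{|\beta|},\qquad
|\partial^\beta(\psi h)|\le C\Theta^{|\beta|}h,\qquad |\beta|\le k .
\]
Given indices $i_1,\dots,i_k$, define smooth functions, which vanish outside the support of
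$\psi$, by
\[
w_0=\psi h,\qquad w_q=-\sum_{j=1}^d\partial_j(J_{ji_q}w_{q-1}),\qquad 1\le q\le k.
\]
By the Leibniz rule and induction on $q$,
\begin{equation}\label{w}
|\partial^\beta w_q|\le Cu^{q/2}\Theta^{q+|\beta|}h\le Cu^k\kappa^kh
\qquad\text{for }q+|\beta|\le k .
\end{equation}
The right side is integrable. For $f\in C_b^\infty$, the second identity in (\ref{chain})
shows that
\[
(\partial_{i_q}f)(F)\,w_{q-1}-f(F)\,w_q=\sum_{j=1}^d\partial_j\big(f(F)J_{ji_q}w_{q-1}\big).
\]
By (\ref{w}), the smooth vector field on the right and its divergence are both integrable, so
the divergence has integral zero. Iterating, we get for $0\le q\le k$
\[
\Big|\int\partial_{i_1}\cdots\partial_{i_q}f\,dg_{v,x}\Big|
=\Big|\int f(F)\,w_q\,dz\Big|\le Cu^k\|f\|_\infty\int\kappa^kd\mu .
\]
This proves (\ref{g}).

\medskip
\textbf{Step 3: one selected jump is enough.}
Fix $x$. In (\ref{Phi}), select each atom $(v_i,z_i)$ independently with probability
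$\psi_{v_i,x}(z_i)$, and define
\[
Q''(x,\cdot)=\Prob\big(\Phi(x)\in\cdot\ \text{ and at least one atom is selected}\big)
\le Q(x,\cdot).
\]
The selected jumps $c(v_i,z_i,x)$ form a Poisson measure, independent of the unselected ones.
Its intensity is $\gamma g_x$, where $g_x=\int g_{v,x}\,\rho(dv)$. By (\ref{mass}) and
(\ref{g}), the mass $\Lambda$ of $g_x$ satisfies $\lambda\le\Lambda\le\|g_x\|_k\le Cu^k$.
Hence
\[
Q''(x,\R^d)=1-e^{-\gamma\Lambda}\ge1-e^{-\gamma\lambda}.
\]
If $\Lambda=0$, then $Q''(x,\cdot)=0$ and we are done. Otherwise, given their number, the
selected jumps can be listed as independent variables of law $g_x/\Lambda$. Separating the
first of them from the rest of the sum (\ref{Phi}), we find a probability measure $\pi_x$
such that
\[
Q''(x,\cdot)=\frac{1-e^{-\gamma\Lambda}}{\Lambda}\;g_x*\pi_x .
\]
Therefore $\|Q''(x,\cdot)\|_k\le\gamma\|g_x\|_k\le Cu^k\gamma$.
\end{proof}

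\end{document}
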